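\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pr}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
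\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{On Dissipative Euler Flows as Inviscid Limits with Variable Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duchon and Robert showed that strong $L^3$ limits of Navier--Stokes flows with vanishing viscosity are Euler flows obeying the local energy inequality. We prove the converse in three dimensions when the viscosity is allowed to vary in space and time.

Our first result states that every weak Euler flow in $L^3$ that obeys the local energy inequality is a strong limit of solutions to the unforced Navier--Stokes equations whose positive, scalar viscosity tends uniformly to zero. The viscous solutions are continuous, satisfy the local energy equality, and are unique in the Leray--Hopf class. Their dissipation converges to the Duchon--Robert measure. The viscosity takes two values and is constant outside a set of vanishing measure. Our second result states that if the Euler flow is of class $C^\beta$, then the convergence can be achieved in $C^\alpha$ for any $\alpha<\beta$. In particular, the locally dissipative H\"older solutions produced by convex integration are inviscid limits. We obtain no bound on the ratio of the two values of the viscosity, and we do not settle the case of constant viscosity.

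The main difficulty is to make the work done by the stress positive at every point. We overcome it by solving the homogeneous symmetric divergence equation $\pr_j\tau^{jl}=0$ with the work $\tau^{jl}\pr_jv_l$ prescribed to arbitrarily high accuracy.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper studies the relation between weak solutions of the incompressible Euler equations
\begin{equation}\label{E}\tag{E}
\pr_tu^l+\pr_j(u^ju^l)+\pr^lp=0,\qquad \pr_ju^j=0
\end{equation}
and the viscous flows that they are meant to idealize. We work on $Q=[0,T]\times\T^3$ with $\T^3=(\R/2\pi\Z)^3$. A weak solution is a field $u\in L^2(Q)$ that satisfies \eqref{E} in the sense of distributions. The pressure is normalized to have mean zero.

Onsager \cite{Ons} proposed that turbulence at infinite Reynolds number is described by weak solutions of \eqref{E} that lose energy, and that the H\"older exponent $1/3$ is the threshold for such a loss. The part of this proposal that concerns \eqref{E} alone is now a theorem. Energy is conserved above the threshold \cite{Eyi,CET}. Below it, conservation fails \cite{Ise18,BDSV}, as was shown by developing the method of convex integration begun in \cite{DLS13}. In the course of that development, Isett and Oh \cite{IO} argued that the problem is a local one, and compared the constructed solutions with physical turbulence. The most direct comparison is to ask whether these solutions are limits of viscous flows.

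There is a local obstruction, found by Duchon and Robert \cite{DR}. A strong $L^3$ limit of smooth (or suitable) Navier--Stokes flows with vanishing viscosity satisfies the \emph{local energy inequality}
\begin{equation}\label{LEI}
D[u]:=-\pr_t\frac{|u|^2}{2}-\dv\Big[\Big(\frac{|u|^2}{2}+p\Big)u\Big]\ \ge\ 0 .
\end{equation}
We call a weak solution $u\in L^3(Q)$ \emph{dissipative} if \eqref{LEI} holds in $(0,T)\times\T^3$. Dissipative solutions with $D[u]\neq0$ were constructed in $L^\infty$ by De Lellis and Sz\'ekelyhidi \cite{DLS10}, in $C^{1/15-}$ by Isett \cite{Ise22}, in $C^{1/7-}$ by De Lellis and Kwon \cite{DLK}, and in $C_tB^{1/3-}_{3,\infty}$ by Giri, Kwon and Novack \cite{GKN}. For Burgers' equation the analogue of \eqref{LEI} singles out exactly the inviscid limits, which suggests the following question.

\begin{ques}[Converse to the Duchon--Robert theorem]\label{Q}
Is every dissipative Euler flow an inviscid limit? If the flow is H\"older continuous, can the viscous flows be taken bounded in H\"older norms?
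\end{ques}

The problem of recovering even some convex integration solutions in this way is raised in \cite{DLK} and is recorded as open in \cite{CP}; see also \cite[Conjecture 2]{Ise22}. Buckmaster and Vicol \cite{BV} proved that every H\"older continuous Euler flow is a limit of weak solutions of Navier--Stokes, but their viscous solutions are not known to have finite dissipation and need not obey any energy inequality. The examples of anomalous dissipation in \cite{BDL,BCCDS,CP} are special flows driven by an external force.

We answer both parts of Question~\ref{Q} positively for a Newtonian fluid whose viscosity is not uniform. Thus we consider
\begin{equation}\label{NS}\tag{NS}
\pr_tu+\dv(u\otimes u)+\nabla p=\dv\big(2\nu(t,x)Su\big),\qquad \dv u=0,
\end{equation}
where $Su=\frac12(\nabla u+\nabla u^T)$ is the strain. There is no external force.

\begin{defn}
A \emph{viscous flow} is a pair $(u,\nu)$, where $\nu$ is a measurable function on $Q$ with $0<\inf\nu\le\sup\nu<\infty$, and $u\in C(Q)\cap L^2_tH^1_x$ solves \eqref{NS}.
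\end{defn}

A viscous flow satisfies the local energy equality (Section~\ref{sec:work}). Since it is bounded, it is the only Leray--Hopf solution of \eqref{NS} with its initial datum (Remark~\ref{rem:smooth}). Our first main result identifies the limits of these flows.

\begin{thm}[Characterization of inviscid limits]\label{thm:main}
For $u\in L^3(Q)$, the following statements are equivalent.
\begin{enumerate}
\item The field $u$ is a dissipative weak solution of \eqref{E}.
\item There are viscous flows $(u_n,\nu_n)$ with $\|\nu_n\|_{L^\infty}\to0$ and $u_n\to u$ in $L^3(Q)$.
\end{enumerate}
For any such sequence, $2\nu_n|Su_n|^2\to D[u]$ in the sense of distributions. The sequence can be chosen so that the initial data are smooth, each $\nu_n$ takes at most two values, and $\nu_n$ is constant outside a set whose measure tends to zero.
\end{thm}

Our second main result shows that the approximation preserves regularity.

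\begin{thm}[Convergence in H\"older norms]\label{thm:holder}
Let $u$ be a dissipative weak solution of \eqref{E}. If $u\in C(Q)$, then the sequence in Theorem~\ref{thm:main} can be chosen to converge uniformly. If $u\in C^\beta(Q)$ and $0<\alpha<\beta<1$, then it can be chosen to converge in $C^\alpha(Q)$.
\end{thm}

By \cite[Theorem 1.1]{DLK}, for each $\beta<1/7$ there is a dissipative solution in $C^\beta(Q)$ whose energy at time $T$ is smaller than at time $0$. Theorem~\ref{thm:holder} and the energy equality give the following consequence.

\begin{cor}[Anomalous dissipation without forcing]\label{cor}
For each $\alpha<1/7$ there are viscous flows $(u_n,\nu_n)$ such that $\|\nu_n\|_{L^\infty}\to0$, the fields $u_n$ converge in $C^\alpha(Q)$, and
$\lim_{n}\int_Q2\nu_n|Su_n|^2>0$.
\end{cor}

The following remarks describe the scope of these results.
\begin{itemize}
\item The restriction $\alpha<1/7$ comes only from the available Euler flows. By Theorems~\ref{thm:main}--\ref{thm:holder}, Corollary~\ref{cor} holds for all $\alpha<1/3$ if and only if dissipative solutions with nonconstant energy exist in every $C^\alpha$ with $\alpha<1/3$. So, away from the endpoint and with variable viscosity, the viscous and inviscid conjectures of \cite[Conjectures 1, 2]{Ise22} are equivalent.
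\item No condition beyond \eqref{LEI} can be deduced from the Newtonian form of the stress and the positivity and smallness of the viscosity. For example, the infinitely many dissipative solutions with a common datum in \cite{Ise22,DLK} are all limits in H\"older norms.
\item There are two smooth variants (Remark~\ref{rem:smooth}). In Theorem~\ref{thm:main} one can use smooth scalar viscosities and Leray--Hopf solutions. In both theorems one can use $C^\infty$ solutions and smooth, symmetric, positive definite viscosity tensors.
\item We do not answer Question~\ref{Q} for constant viscosity. Our coefficients $\nu_n$ are designed for the given limit, and we do not bound $\sup\nu_n/\inf\nu_n$. Also, in Theorem~\ref{thm:holder} the initial data converge to $u(0)$ but need not equal it. With constant viscosity and a fixed datum, the inviscid limit can select among weak solutions \cite{BTW}.
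\end{itemize}

The method also determines the strong limits in $L^2$, and gives a viscous counterpart of the $h$-principle of \cite[Appendix A]{IO}. These results are in Appendix~\ref{app}.

\subsection{New Ideas in the Construction}

Mollification gives smooth fields $v$ close to $u$ that solve \eqref{E} up to the divergence of a small stress $\si$. A viscous stress must in addition do nonnegative work $\si:\nabla v$ at every point. The work of the mollified flow has no sign, and for rough flows it can be large.

\subsubsection{Moving work with divergence free stresses}
The construction in \cite{IO} is built around the underdetermined equation $\pr_j\si^{jl}=U^l$, whose freedom is used there to control supports. We use that freedom to control the work. Adding a symmetric tensor $\tau$ with $\dv\tau=0$ does not affect the motion, but it changes the work by $\dv(\tau v)$. We show that, after three small waves are added to $v$, the divergence of any small flux can be removed from the work in this way, up to an error of arbitrarily high order. The first wave makes the strain nondegenerate, so that oscillatory errors can be removed algebraically. The other two act as conveyor belts that carry the flux. The resulting iteration is linear and does not raise the frequency, which is the reason no H\"older exponent is lost.

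\subsubsection{From positive work to scalar viscosity}
The stress obtained in this way is nearly orthogonal to the strain, whereas a Newtonian stress is parallel to it. We show that any stress with positive work is the average stress of a fine mixture of two Newtonian phases, with viscosity at most a fixed multiple of $\sup|\si|^2/(\si:\nabla v)$ for a given volume fraction. This bound does not depend on the angle between stress and strain. The argument is related to the realization of anisotropic materials by isotropic phases in Milton--Cherkaev \cite{MC}, to the construction of isotropic elliptic coefficients in \cite{AFS}, and to the realizability problem of \cite{Bri}. We carry it out with the lamination and Baire category methods of \cite{MS,Kir}.

\section{Organization of the Paper}

Section~\ref{sec:work} proves the necessity of \eqref{LEI} and introduces the approximate solutions. Section~\ref{sec:ML} states the Main Lemma. After the preliminaries of Section~\ref{sec:prelim}, the Main Lemma is proved in Sections~\ref{sec:shape} and~\ref{sec:div}. Section~\ref{sec:scalar} converts a stress with positive work into a scalar viscosity. Section~\ref{sec:approx} proves Theorem~\ref{thm:main} and the continuous case of Theorem~\ref{thm:holder}, and Section~\ref{sec:holder} proves the H\"older case. Appendix~\ref{app} treats weaker topologies.

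\section{The Importance of the Sign of the Work}\label{sec:work}

Suppose that $u\in C(Q)\cap L^2_tH^1_x$ and a symmetric tensor $\si\in L^2(Q)$ satisfy
\begin{equation}\label{stress}
\pr_tu+\dv(u\otimes u)+\nabla p=\dv\si,\qquad \dv u=0 .
\end{equation}
Then $p=\Delta^{-1}\dv\dv(\si-u\otimes u)\in L^2(Q)$ and $\pr_tu\in L^2_tH^{-1}_x$. We may therefore test the equation with $\phi u$ for smooth $\phi$, which gives the local energy equality
\begin{equation}\label{LEE}
\pr_t\frac{|u|^2}{2}+\dv\Big[\Big(\frac{|u|^2}{2}+p\Big)u-\si u\Big]=-\si:\nabla u .
\end{equation}
The argument of \cite{DR} now applies.

\begin{prop}\label{prop:nec}
Let $(u_n,\nu_n)$ be viscous flows with $\|\nu_n\|_{L^\infty}\to0$ and $u_n\to u$ in $L^2(Q)$. Then $u$ solves \eqref{E}, and its energy agrees almost everywhere with a nonincreasing function. If $u_n\to u$ in $L^3(Q)$, then $2\nu_n|Su_n|^2\to D[u]$ in distributions, so $u$ is dissipative.
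\end{prop}
\begin{proof}
The energy of $u_n$ is nonincreasing, and this property passes to the limit. It also gives $\|u_n(t_0)\|_{L^2}^2\le t_0^{-1}\|u_n\|^2_{L^2(Q)}$ for $t_0>0$. Hence on $[t_0,T]\times\T^3$ the stress $\si_n=2\nu_nSu_n$ satisfies
\[
\int|\si_n|^2\le2\|\nu_n\|_{L^\infty}\int2\nu_n|Su_n|^2\le\|\nu_n\|_{L^\infty}\|u_n(t_0)\|_{L^2}^2\to0 .
\]
So $u$ solves \eqref{E}. If $u_n\to u$ in $L^3$, then $p_n\to p$ in $L^{3/2}$ on the same set, and we pass to the limit in \eqref{LEE}.
\end{proof}

For the converse we use two kinds of approximate solutions. The second is a form of the dissipative Euler--Reynolds system of \cite{Ise22}. We write $D_t=\pr_t+v\cdot\nabla$.

\begin{defn}
A \emph{stressed flow} is a smooth solution $(v,\si)$ of \eqref{stress} on $Q$, with $\si$ symmetric. Its \emph{work} is $\si:\nabla v=\si:Sv$. An \emph{Euler--Reynolds flow with dissipation $g$} is a smooth solution $(v,p,R,\vp,g)$, with $R$ symmetric, of
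\begin{equation}\label{ER}
D_tv+\nabla p=-\dv R,\qquad \dv v=0,\qquad \tfrac12D_t\tr R+R:\nabla v+\dv\vp=-g .
\end{equation}
\end{defn}

Euler--Reynolds flows arise by mollification. Let $u$ be a weak solution on a neighborhood of $Q$, and suppose that $\pr_t|u|^2/2+\dv J=-D$. Let a bar denote convolution with a nonnegative space-time mollifier. Subtracting the energy identity of $\bar u$ from the mollified balance shows that \eqref{ER} holds with pressure $\bar p$ and
\begin{equation}\label{moll}
v=\bar u,\quad R=\overline{u\otimes u}-v\otimes v\ge0,\quad
\vp=\bar J-\big(\tfrac12\overline{|u|^2}+\bar p\big)v-Rv,\quad g=\bar D .
\end{equation}
When $J=(|u|^2/2+p)u$, expanding around the averages at a point $z\in Q$ gives
\begin{equation}\label{flux}
\vp(z)=\overline{\big(\tfrac12|u'|^2+p'\big)u'}\,(z),\qquad u'=u-v(z),\quad p'=p-\bar p(z).
\end{equation}
To make $R$ and $g$ strictly positive we use the substitution
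\begin{equation}\label{strict}
R\mapsto R+\rho(t)\Id,\qquad g\mapsto g+\frac{3\ep}{2T},\qquad \rho(t)=\ep\,(2-t/T),
\end{equation}
which preserves \eqref{ER}.

By \eqref{ER}, the work of the stressed flow $(v,-R)$ differs from $g$ by a storage term $\frac12D_t\tr R$ and a flux term $\dv\vp$. We cancel the storage term with the kinetic energy of a wave, by means of the following identity.

\begin{lem}\label{lem:id}
Let $(v,p,R,\vp,g)$ solve \eqref{ER}. Let $w$ and $\si$ be smooth, with $\dv w=0$, $\si$ symmetric, and
\begin{equation}\label{newstress}
\dv\si=D_tw+w\cdot\nabla v+\dv(w\otimes w-R).
\end{equation}
Then $(v+w,\si)$ is a stressed flow, and its work equals
\begin{equation}\label{id}
g+\tfrac12D_t(\tr R-|w|^2)+(\si+R-w\otimes w):\nabla v+w\cdot\dv R+\dv\big(\vp+\si w-\tfrac12|w|^2w\big).
\end{equation}
\end{lem}
\begin{proof}
The first claim follows by adding \eqref{newstress} to the momentum equation in \eqref{ER}. For the second, write $\si:\nabla w=\dv(\si w)-w\cdot\dv\si$, substitute \eqref{newstress}, and use the last equation of \eqref{ER}.
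\end{proof}

\section{The Main Lemma}\label{sec:ML}

We consider families of fields that depend on a large parameter. All implied constants are independent of this parameter. We write
\[
f=O_\mu(B)\qquad\text{if}\qquad \|\pr_{t,x}^{\,k}f\|_{L^\infty(Q)}\le C_kB\mu^{|k|}\quad\text{for every multi-index }k .
\]
The notation $O(B)$ refers to the supremum norm alone, and $\nabla$ is the spatial gradient.

\begin{lem}[The Main Lemma]\label{ML}
Fix $s>0$. Let $\Xi\to\infty$ and $0<a=a(\Xi)\le1$. Let $(v,\si)$ be stressed flows and $\Phi$ vector fields such that
\begin{equation}\label{MLhyp}
v=O_\Xi(1),\qquad \nabla v=O_\Xi(a\Xi),\qquad \si=O_\Xi(a),\qquad \Phi=O_\Xi(a^2).
\end{equation}
Then for large $\Xi$ there are stressed flows $(v_1,\si_1)$ with
\begin{equation}\label{MLconc}
v_1-v=O_{\Xi^{1+s}}(a),\qquad \si_1=O(a\,\Xi^{s}),\qquad
\si_1:\nabla v_1=\si:\nabla v-\dv\Phi+O(\Xi^{-3}).
\end{equation}
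\end{lem}

The term $\dv\Phi$ may be very large, since only $\Phi$ itself is assumed to be small. After the Main Lemma has made the work positive, we apply the following statement.

\begin{prop}[Realization by a scalar viscosity]\label{prop:scalar}
Let $(v,\si)$ be a stressed flow and $\kappa$ a constant such that
\[
\si:\nabla v>0,\qquad |\si|^2\le\kappa\,\si:\nabla v\qquad\text{on }Q .
\]
Let $\gamma,\eta\in(0,1)$. Then there is a viscous flow $(u,\nu)$ with $u(0)=v(0)$ and $\|u-v\|_{C^\gamma(Q)}\le\eta$, such that $\nu$ takes values in a set $\{\nu^-,\nu^+\}$ and
\[
0<\nu^-<\nu^+=1152\,\kappa/\eta,\qquad |\{\nu=\nu^+\}|\le\eta|Q| .
\]
\end{prop}

We call a sequence of viscous flows with $\|\nu_n\|_{L^\infty}\to0$ an \emph{inviscid sequence} if it has the properties in the last sentence of Theorem~\ref{thm:main}. Taking $\eta=\kappa^{1/2}$ in Proposition~\ref{prop:scalar} gives the form that we use.

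\begin{cor}\label{cor:scalar}
Let $\gamma\in(0,1)$, and let $(v_n,\si_n)$ be stressed flows with positive work such that $\sup_Q|\si_n|^2/(\si_n:\nabla v_n)\to0$. Then there is an inviscid sequence with $\|u_n-v_n\|_{C^\gamma(Q)}\to0$.
\end{cor}

\section{Preliminaries on Oscillatory Fields}\label{sec:prelim}

Let $\la\ge\mu\ge1$, with $\la$ an integer. We write $F\in\Osc_{\mu,\la}(B)$ if
\[
F=\sum_If_I(t,x)\,\Psi_I\big(\la(x-c_It)-z_I\big),
\]
where the amplitudes $f_I=O_\mu(B)$ have supports with bounded overlap, the vectors $c_I\in\R^3$ are bounded, $z_I\in\T^3$, and the profiles $\Psi_I$ belong to a fixed finite set of smooth functions on $\T^3$ with mean zero. Such a field is $O_\la(B)$.

We denote by $\mathcal R$ the inverse divergence of \cite[Section 4]{DLS13}. It is a Fourier multiplier of order $-1$, and so has an integrable kernel. It sends a vector field $F$ of mean zero to a symmetric tensor of mean zero with $\dv\mathcal RF=F$. The next lemma is the usual parametrix, in the form used in \cite{IO}.

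\begin{lem}\label{lem:param}
Let $F\in\Osc_{\mu,\la}(B)$ and fix $N\ge1$.
\begin{enumerate}
\item If $F$ is a scalar, then $F=\dv\Phi+O(B(\mu/\la)^N)$ with $\Phi\in\Osc_{\mu,\la}(B/\la)$.
\item If $F$ is a vector field with mean zero at each time, then $F=\dv G$ for a symmetric tensor $G\in\Osc_{\mu,\la}(B/\la)+O_\la(B(\mu/\la)^N)$.
\end{enumerate}
\end{lem}
\begin{proof}
For a term $f\Psi(y)e_i$ with $y=\la(x-ct)-z$, put $\Theta=\mathcal R[\Psi e_i]$. Then
\[
f\Psi(y)e_i=\dv\big(\la^{-1}f\,\Theta(y)\big)-\la^{-1}\Theta(y)\nabla f .
\]
The last terms sum to an element of $\Osc_{\mu,\la}(B\mu/\la)$. Repeat $N$ times, and apply $\mathcal R$ to the final remainder, which has mean zero. This proves the second statement. For the first, use $\Theta=\nabla\Delta^{-1}\Psi$ and keep the final remainder.
\end{proof}

We also need the classical potential for stresses in equilibrium. If $U$ is symmetric, then
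\[
(\inc U)^{jl}=\varepsilon^{jab}\varepsilon^{lcd}\pr_a\pr_cU_{bd}
\]
is symmetric and divergence free. For $\xi\neq0$, let $\Sym(\xi^\perp)$ be the three-dimensional space of symmetric matrices $G$ with $G\xi=0$. Let $[\xi]$ be the matrix of the map $\xi\times\cdot$, and put $U(G,\xi)=|\xi|^{-4}[\xi]^TG[\xi]$. The matrix $|\xi|^{-2}[\xi][\xi]^T$ is the projection onto $\xi^\perp$. Hence, for constant $G\in\Sym(\xi^\perp)$,
\begin{equation}\label{inc}
\inc\big(U(G,\xi)\,h(\xi\cdot x)\big)=G\,h''(\xi\cdot x).
\end{equation}
Finally, we write $b\odot n=\frac12(b\otimes n+n\otimes b)$.

\section{The Shape of the Corrections}\label{sec:shape}

We begin the proof of the Main Lemma. Set
\[
K=\lceil\Xi^{s/2}\rceil,\qquad \mu=K\lceil\Xi\rceil,\qquad \la=K\mu,\qquad b=aK^{-2}.
\]
Fix $N$, depending only on $s$, such that $\mu K^{2-N}\le\Xi^{-3}$ for large $\Xi$.

\subsection{A wave that dominates the strain}
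Define
\[
w_0=a(\cos\mu x_3,\ \sin\mu x_3,\ 0),\qquad v'=v+w_0,\qquad \si'=\si+v\otimes w_0+w_0\otimes v .
\]
The field $w_0$ is steady and divergence free, has constant length, and satisfies $w_0\cdot\nabla w_0=0$. Therefore $(v',\si')$ is a stressed flow, and
\[
\si':\nabla v'-\si:\nabla v=\si:\nabla w_0+2(v\otimes w_0):Sv\ \in\ \Osc_{\Xi,\mu}(a^2\mu).
\]
By Lemma~\ref{lem:param},
\begin{equation}\label{step1}
\si':\nabla v'=\si:\nabla v+\dv\Phi_0+O(\Xi^{-3}),\qquad \Phi_0=O_\mu(a^2).
\end{equation}
We have $v'=O_\mu(1)$ and $\si'=O_\mu(a)$. The new strain $E=Sv'$ satisfies
\begin{equation}\label{strain}
E=O_\mu(a\mu),\qquad E=a\mu\big(e_3\odot\omega+O(K^{-1})\big),\qquad \omega=(-\sin\mu x_3,\ \cos\mu x_3,\ 0).
\end{equation}

\subsection{Two waves that carry the flux}
Let $m_1=(1,0,1)$ and $m_2=(0,1,N+4)$. For $q\in\Z^2$ with $0<|q|\le N+3$, where $|q|=|q_1|+|q_2|$, the vector
\[
m(q)=q_1m_1+q_2m_2=\big(q_1,\ q_2,\ q_1+(N+4)q_2\big)
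\]
is neither horizontal nor vertical. Let $\Pi_q$ be the orthogonal projection onto $m(q)^\perp$. Then $\Pi_qe_3\ne0$, and $\Pi_q\omega\neq0$ for every horizontal unit vector $\omega$. The symmetric product of two nonzero vectors is nonzero. Hence \eqref{strain} gives, for large $\Xi$,
\begin{equation}\label{nondeg}
|E_q|\gtrsim a\mu\quad\text{on }Q,\qquad\text{where } E_q=\Pi_qE\,\Pi_q .
\end{equation}

Put $\theta_j=\la m_j\cdot x$. Let $\PP_n(B)$ be the class of real fields of the form
\[
\sum_{0<|q|\le n}f_q(t,x)\,e^{iq\cdot\theta},\qquad f_q=O_\mu(B),\quad f_{-q}=\overline{f_q}.
\]
For a trigonometric polynomial in $\theta$ with variable coefficients, we write $\avg{\cdot}$ for the coefficient with $q=0$. Choose an orthonormal basis $e_j^c,e_j^s$ of $m_j^\perp$, and define
\[
w=b\sum_{j=1}^2\big(e_j^c\cos\theta_j+e_j^s\sin\theta_j\big),\qquad v_1=v'+w .
\]
The field $w$ is steady and divergence free. Since $\la\lesssim\Xi^{1+s}$, the first estimate of \eqref{MLconc} holds. With $G_0=w\otimes w-\avg{w\otimes w}$, put
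\[
\si''=\si'+v'\otimes w+w\otimes v'+G_0 .
\]
Then $(v_1,\si'')$ is a stressed flow. The change in the work, $H_0=\si'':\nabla v_1-\si':\nabla v'$, is
\[
H_0=\si':\nabla w+(2v'\otimes w+G_0):E+v'\cdot\big(\nabla\tfrac12|w|^2+\dv(w\otimes w)\big)
+\dv\big(\tfrac12|w|^2w-\avg{w\otimes w}w\big).
\]
None of these terms has a coefficient with $q=0$. As $b\la=a\mu/K$, we obtain
\begin{equation}\label{step2}
H_0\in\PP_3(a^2\mu).
\end{equation}

\section{Solving the Symmetric Divergence Equation with Prescribed Work}\label{sec:div}

The velocity $v_1$ is now fixed. It remains to find a divergence free stress whose work is $H_0+\dv(\Phi+\Phi_0)$, up to a negligible error.

\begin{lem}\label{lem:step}
Let $1\le n\le N+2$, $H\in\PP_n(a\mu B)$ and $Y=O_\mu(bB)$. Then there is a symmetric tensor $\tau\in\PP_n(B)$ with $\dv\tau=0$ such that
\[
H+\dv Y-\tau:\nabla v_1=H'+\dv Y',\qquad H'\in\PP_{n+1}(a\mu B/K),\quad Y'=O_\mu(bB/K).
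\]
\end{lem}
\begin{proof}
We first find $G=\sum G_qe^{iq\cdot\theta}\in\PP_n(B)$ such that
\begin{equation}\label{alg}
G_q\in\Sym(m(q)^\perp),\qquad G:E=H,\qquad \avg{Gw}=Y .
\end{equation}
The tensor $G^1=\sum H_q|E_q|^{-2}E_q\,e^{iq\cdot\theta}$ satisfies the first two conditions. It belongs to $\PP_n(B)$ by \eqref{strain} and \eqref{nondeg}. Since $m_1^\perp+m_2^\perp=\R^3$, we can write
\[
Y-\avg{G^1w}=Y_1+Y_2,\qquad Y_j\perp m_j,\quad Y_j=O_\mu(bB).
\]
We take $G=G^1+\sum_j(G_j^c\cos\theta_j+G_j^s\sin\theta_j)$, where $G_j^c,G_j^s\in\Sym(m_j^\perp)$ solve
\begin{equation}\label{belt}
G_j^c:E=G_j^s:E=0,\qquad G_j^ce_j^c+G_j^se_j^s=2Y_j/b .
\end{equation}
To see that \eqref{belt} is solvable, let $\hat E=E_q/|E_q|$, where $m(q)=m_j$. The first two conditions say that $G_j^c$ and $G_j^s$ lie in the two-dimensional space $V=\hat E^\perp\subset\Sym(m_j^\perp)$. Suppose that $0\ne z\in m_j^\perp$ is orthogonal to $G^ce_j^c+G^se_j^s$ for all $G^c,G^s\in V$. Then every element of $V$ annihilates $z$. This is impossible, since the elements of $\Sym(m_j^\perp)$ that annihilate $z$ form a line. So the system has full rank, and its solution of least norm is linear in $Y_j/b$ and smooth in the unit tensor $\hat E$. Since $\hat E=O_\mu(1)$, this solution is $O_\mu(B)$. We have proved \eqref{alg}.

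Now define
\[
\tau=-\sum_q\inc\big(U(G_q,\la m(q))\,e^{iq\cdot\theta}\big).
\]
This tensor is symmetric and divergence free. By \eqref{inc}, the terms in which both derivatives fall on the exponential sum to $G$. Each remaining term gains a factor $\mu/\la=K^{-1}$, so $\tau-G\in\PP_n(B/K)$. Consequently
\[
\tau:E-H\in\PP_n(a\mu B/K),\qquad \avg{\tau w}-Y=O_\mu(bB/K).
\]
Because $\dv\tau=0$, we also have
\[
\tau:\nabla w=\dv(\tau w)=\dv\avg{\tau w}+\dv\big(\tau w-\avg{\tau w}\big).
\]
The last term belongs to $\PP_{n+1}(b\la B)=\PP_{n+1}(a\mu B/K)$. Since $\tau:\nabla v_1=\tau:E+\tau:\nabla w$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
By \eqref{MLhyp}, \eqref{step1} and \eqref{step2}, Lemma~\ref{lem:step} applies to $H=H_0$ and $Y=\Phi+\Phi_0$, with $n=3$ and $B=aK^2$. Apply it $N$ times, each time to the preceding remainder, and let $\tau$ be the sum of the resulting tensors. Then $\dv\tau=0$, $\tau=O(aK^2)$, and
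\[
\tau:\nabla v_1=H_0+\dv(\Phi+\Phi_0)+O(\mu K^{2-N}).
\]
By \eqref{step1} and the choice of $N$, the stress $\si_1=\si''-\tau$ satisfies \eqref{MLconc}.
\end{proof}

\section{Realizing the Stress by a Scalar Viscosity}\label{sec:scalar}

Here we prove Proposition~\ref{prop:scalar}. We absorb the trace of $\si$ into the pressure, so that strains and stresses both lie in the space $\Sym_0$ of trace free symmetric matrices. A \emph{state} is a pair $(E,\si)\in\Sym_0\times\Sym_0$.

\subsection{Mixtures of Newtonian states}

For a unit vector $n$, let $P_n$ be the orthogonal projection of $\Sym_0$ onto $\{b\odot n:b\perp n\}$. Note that $P_nG=0$ if and only if $n$ is an eigenvector of $G$. Define the cone
\[
\Lambda=\{(F,G):\ P_nF=F\text{ and }P_nG=0\text{ for some }n\}.
\]
It contains every pair $(0,G)$, and $F:G=0$ on $\Lambda$. Given $0<2m_-<m_+$, let
\[
\NN=\{(E,mE):\ E\neq0,\ m_-<m<m_+\}.
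\]
Let $\UU$ be the set of states obtained from $\NN$ by finitely many convex combinations of two points whose difference lies in $\Lambda$. The sections $\{\si:(E,\si)\in\UU\}$ are convex. The function $\si:E$ is affine along directions in $\Lambda$, so the inequalities
\begin{equation}\label{coercive}
\si:E\ge m_-|E|^2,\qquad \si:E\ge|\si|^2/m_+
\end{equation}
pass from $\NN$ to $\UU$.

For an orthonormal frame $\FF$, let $\diag_\FF$ be the orthogonal projection of $\Sym_0$ onto the matrices that are diagonal in $\FF$.

\begin{lem}\label{lem:geom}
For all $E,Z\in\Sym_0$ we have
$\max_\FF\,(\diag_\FF E):Z\ge\frac1{72}\big(E:Z+|E||Z|\big)$.
\end{lem}
\begin{proof}
We may assume $|E|=|Z|=1$. Put $A=E+Z$ and $B=E-Z$. Then $A:B=0$, $|A|^2=2(1+E:Z)$, and
\[
(\diag_\FF E):Z=\tfrac14\big(|\diag_\FF A|^2-|\diag_\FF B|^2\big).
\]
It suffices to find a unit vector $e$ with $e\cdot Be=0$ and $(e\cdot Ae)^2\ge|A|^2/36$. Indeed, the quadratic form of $B$ is then trace free on $e^\perp$, so $e$ extends to a frame with $\diag_\FF B=0$.

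Work in an eigenbasis of $B$, and let $d\in\R^3$ be the diagonal of $A$. This vector is orthogonal to $(1,1,1)$ and to the diagonal of $B$. Choose the components of $e$ so that $e_i^2=\frac13+\frac{d_i}{6|d|}$, or $e_i^2=\frac13$ if $d=0$. Then $|e|=1$, $e\cdot Be=0$ and $e_i^2\ge\frac16$. The average of $(e\cdot Ae)^2$ over the eight choices of signs is
\[
\frac{|d|^2}{36}+4\sum_{i<j}A_{ij}^2e_i^2e_j^2\ \ge\ \frac{|A|^2}{36}. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:hull}
Let $\bar m=m_+/576$ and suppose that $4m_-<\bar m$. Then $\UU$ is open and contains
\[
\mathcal V=\{(E,\si):\ |\si-\bar mE|<(\bar m-4m_-)|E|\}.
\]
\end{lem}
\begin{proof}
Call a symmetric positive definite operator $\CC$ on $\Sym_0$ \emph{attainable} if $(E,\CC E)\in\UU$ for all $E\ne0$. Let $\CC_1,\CC_2$ be attainable, and suppose that they commute with each other and with $P_n$. Let $\CC$ be their harmonic mean on the range of $P_n$ and their arithmetic mean on its kernel. For $E\neq0$, put
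\[
E_i=(\Id-P_n)E+\CC_i^{-1}\CC P_nE\ne0 .
\]
The two states $(E_i,\CC_iE_i)$ differ by an element of $\Lambda$, and their midpoint is $(E,\CC E)$. So $\CC$ is attainable.

Let $\FF=(f_1,f_2,f_3)$. Apply this rule to the scalars $m_+/2$ and $2m_-$ with $n=f_1$, and then to the result and $2m_-$ with $n=f_2$. All the operators involved are scalar on the diagonal matrices and on each line $\R\,f_i\odot f_j$, $i\ne j$. On each of these lines at least one of the two means is harmonic. We obtain an attainable operator $\CC_\FF$ with
\[
\big\|\CC_\FF-\tfrac18m_+\diag_\FF\big\|\le4m_- .
\]
By Lemma~\ref{lem:geom}, for every $Z$,
\[
\max_\FF\,(\CC_\FF E):Z\ge\bar m\,E:Z+(\bar m-4m_-)|E||Z| .
\]
The right side is the support function of the ball with center $\bar mE$ and radius $(\bar m-4m_-)|E|$. This ball therefore lies in the convex hull of the compact set $\{\CC_\FF E\}$. As the sections of $\UU$ are convex, $\mathcal V\subset\UU$.

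Next let $(E,mE)\in\NN$. Write $m=(1-\theta)m'+\theta\bar m$, with $\theta>0$ so small that $m'\in(m_-,m_+)$. Every state near $(E,mE)$ has the form $(1-\theta)(E',m'E')+\theta(E',\si')$ with $(E',\si')$ near $(E,\bar mE)\in\mathcal V$. So $\NN$ lies in the interior of $\UU$. By translation, a segment with direction in $\Lambda$ and interior endpoints consists of interior points. Hence $\UU$ is open.
\end{proof}

\subsection{Localized laminates}

A \emph{laminate} with barycenter $z\in\UU$ is a probability measure obtained from $\delta_z$ by finitely many splittings. Each splitting replaces an atom by two atoms in $\UU$ that have the same barycenter and differ by an element of $\Lambda$. By definition of $\UU$, every $z\in\UU$ is the barycenter of a laminate supported in $\NN$.

\begin{lem}\label{lem:lam}
Assume $4m_-<\bar m$, and let $\sum\theta_i\delta_{z_i}$ be a laminate with barycenter $z$. There is a compact set $\Sigma\subset\UU$ with the following property. For each $\delta>0$ and each open subset $O$ of a coordinate cube in $Q$, there is a sequence $(w_k,\tau_k)\in C_c^\infty(O;\R^3\times\Sym_0)$ such that:
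\begin{enumerate}
\item $\dv w_k=0$, and $\pr_tw_k-\dv\tau_k$ is a gradient;
\item $w_k\to0$ in $C^\gamma(Q)$, and $\tau_k\rightharpoonup0$ in $L^2$;
\item $z+(Sw_k,\tau_k)$ takes values in $\Sigma$, and equals $z_i$ on an open set of measure at least $(1-\delta)\theta_i|O|$.
\end{enumerate}
If all splittings have directions of the form $(0,G)$, then $w_k=0$.
\end{lem}
\begin{proof}
Consider a single splitting, with atoms $z+h_i(b\odot n,G)$, where $i=1,2$, $b\perp n$ and $P_nG=0$. Let $h$ be a smooth periodic function of mean zero, with values between $h_1$ and $h_2$, that equals $h_i$ on nearly the fraction $\theta_i$ of its period. Let $h^{(-j)}$ be its periodic primitives of mean zero. Take $\chi\in C_c^\infty(O;[0,1])$ equal to $1$ on nearly all of $O$. Put $G'=G-(n\cdot Gn)\Id\in\Sym(n^\perp)$, and define
\[
Y=\curl\big(k^{-4}\chi\,h^{(-4)}(kn\cdot x)\,b\times n\big),\qquad w_k=\Delta Y=\dv(2SY).
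\]
Let $\tau_k$ be the trace free part of
$2\pr_tSY+\inc\big(\chi\,U(G',kn)\,h^{(-2)}(kn\cdot x)\big)$.
The first two statements hold. By \eqref{inc},
\[
(Sw_k,\tau_k)=\chi\,h(kn\cdot x)\,(b\odot n,G)+O(k^{-1}),
\]
and the error vanishes in the interior of $\{\chi=1\}$. This gives the third statement for large $k$, with $\Sigma$ a compact neighborhood in $\UU$ of the segment between the atoms. For further splittings, repeat the construction inside the open sets where the state is constant, and take a diagonal sequence.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:scalar}}

Let $\theta=\eta/4$, $\bar m=\kappa/\theta$, $m_+=576\,\bar m$ and $E_0=Sv$. The hypotheses imply that $E_0$ does not vanish, and that both $G=\si$ and $G=\si/\theta$ satisfy $|G-\bar mE_0|<\bar m|E_0|$ on $Q$. By compactness we can fix $m_-\in(0,\bar m/4)$ such that, at every point of $Q$,
\begin{equation}\label{inV}
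(E_0,\si)\in\mathcal V,\qquad \Big(E_0,\frac{\si-(1-\theta)m'E_0}{\theta}\Big)\in\mathcal V\quad\text{for all }m'\in[m_-,2m_-].
\end{equation}
We will obtain $\nu^\pm=m_\pm/2$.

\paragraph{The space of flows.}
Let $X_0$ be the set of stressed flows $(u,\tau)$ such that $(Su,\tau)$ takes values in $\UU$, $u(0)=v(0)$, and $\|u-v\|_{C^\gamma}<\eta$. It contains $(v,\si)$. By \eqref{LEE}, $\int_Q\tau:Su\le\frac12\|v(0)\|_{L^2}^2$, so \eqref{coercive} bounds $(Su,\tau)$ in $L^2$ on $X_0$. Let $X$ be the closure of $X_0$ under uniform convergence of $u$ and weak $L^2$ convergence of $\tau$. Then $X$ is a compact metrizable space. Its elements solve \eqref{stress}, and $u\in L^2_tH^1_x$ by Korn's inequality.

The map $(u,\tau)\mapsto(Su,\tau)$ from $X$ to $L^2$ with the strong topology is a pointwise limit of continuous maps, obtained by composing with projections of finite rank. By Baire's theorem, its points of continuity are dense in $X$.

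\paragraph{Inserting laminates.}
Let $(u,\tau)\in X_0$ and $r>0$, and suppose that a laminate has been assigned to each value of $(Su,\tau)$. Cover the range of $(Su,\tau)$ by finitely many balls $B(z_j,r_j)$, with centers in this range and $2r_j<r$, such that the $2r_j$-neighborhood of the set $\Sigma_j$ from Lemma~\ref{lem:lam} lies in $\UU$. Divide $Q$ into small cubes, on each of which the state stays in one ball. On each cube, take the sequence of Lemma~\ref{lem:lam} for the center of that ball, and replace $(u,\tau)$ by
\[
\big(u+w_k,\ \ \tau+\tau_k+(u\otimes w_k+w_k\otimes u+w_k\otimes w_k)^\circ\big),
\]
where $^\circ$ denotes the trace free part. For large $k$ these pairs lie in $X_0$, and they converge to $(u,\tau)$ in $X$. On each cube their states are within $r$ of the atoms, in the prescribed proportions up to a fraction $\delta$. The states are bounded independently of $\delta$.

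\paragraph{Points of continuity are Newtonian.}
Let $(u,\tau)$ be a point of continuity, and approximate it by elements of $X_0$. Inserting laminates supported in $\NN$, we may arrange that the distance from the approximating states to $\NN$ tends to zero in $L^1$. These states converge strongly. Hence $(Su,\tau)\in\overline\NN$ almost everywhere.

Suppose that $(Su,\tau)\in\UU$ on a set of positive measure. Then for some $r>0$ the approximating states are at distance greater than $2r$ from $\UU^c$ on sets whose measure is bounded below. Fix $G\in\Sym_0$ with $|G|=r$. Insert the laminate with equally weighted atoms $z\pm(0,G)$ at values $z$ with $\dist(z,\UU^c)>r$, and the trivial laminate at other values. The new sequence converges to $(u,\tau)$ in $X$, while its $L^2$ distance from the old one is bounded below. This contradicts continuity.

Thus $(Su,\tau)\in\overline\NN\setminus\NN$ almost everywhere. In other words, $\tau=mSu$ for a measurable function $m$ with values in $\{m_-,m_+\}$, and $(u,m/2)$ is a viscous flow.

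\paragraph{The measure of the set $\{m=m_+\}$.}
Let $\delta>0$, and take $m'>m_-$ close to $m_-$. The state $(E_0,\si)$ splits into $(E_0,m'E_0)$, with weight $1-\theta$, and the second state of \eqref{inV}, with weight $\theta$. Inserting these laminates gives $(v,\si_*)\in X_0$ such that $|\si_*-m_-E_0|\le\delta$ on an open set $O$ with $|O|>(1-2\theta)|Q|$. Choose $\phi\in C_c^\infty(O;[0,1])$ with $\int\phi>(1-2\theta)|Q|$, and define
\[
\mathcal I(u,\tau)=\int_Q\phi\,\big(\tau:Su-2m_-Su:E_0+m_-|E_0|^2\big).
\]
This functional is continuous on $X$, because \eqref{LEE} expresses $\int\phi\,\tau:Su$ through terms that are affine in $\tau$ and involve no derivative of $u$. Also $\mathcal I(v,\si_*)\le\delta\|E_0\|_{L^1}$. So there is a point of continuity with $\mathcal I(u,\tau)\le2\delta\|E_0\|_{L^1}$.

For this point, the expression in parentheses is nonnegative where $m=m_-$. It is at least $m_-(1-m_-/m_+)|E_0|^2$ where $m=m_+$. Since $m_-$ and $\min|E_0|>0$ do not depend on $\delta$, we have $\int_{\{m=m_+\}}\phi\le\theta|Q|$ if $\delta$ is small. Therefore $|\{m=m_+\}|\le3\theta|Q|\le\eta|Q|$. \qed

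\begin{rem}[Uniqueness and the smooth variants]\label{rem:smooth}
Let $(u,\nu)$ be a viscous flow, and let $\tilde u$ be a Leray--Hopf solution with the same datum and with viscosity $\tilde\nu$. Since $u$ is bounded and obeys the energy equality, the usual weak-strong computation for $d=\tilde u-u$ gives
\[
\tfrac12\|d(t)\|_{L^2}^2+\int_0^t\!\!\int2\tilde\nu|Sd|^2\le\int_0^t\!\!\int\big(|u||d||\nabla d|+2|\tilde\nu-\nu||Su||Sd|\big).
\]
For $\tilde\nu=\nu$, the inequalities of Korn and Gronwall give $\tilde u=u$. If $\tilde\nu$ runs through smooth functions that obey the same bounds as $\nu$ and converge to it almost everywhere, then $\tilde u\to u$ in $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^3(Q)$. This gives the first variant mentioned in the introduction.

For the second, let $(v,\si)$ be as in Proposition~\ref{prop:scalar}, with $\si$ trace free, and put $E=Sv$. The operator
\[
\CC=\frac{\si\otimes\si}{\si:E}+\kappa\Big(\Id-\frac{E\otimes E}{|E|^2}\Big)
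\]
on $\Sym_0$ is smooth, symmetric and positive definite. It has norm at most $2\kappa$ and satisfies $\CC E=\si$. So $v$ itself is a smooth solution for the viscosity tensor $\CC$.
\end{rem}

\section{Approximation of Dissipative Euler Flows}\label{sec:approx}

\subsection{Realizing an Euler--Reynolds flow}

\begin{prop}\label{prop:mikado}
There are absolute constants $c_1,C>0$ with the following property. Let $(v,p,R,\vp,g)$ solve \eqref{ER}, with $g>0$ and
\[
R=\rho(t)\Id+R_0,\qquad R_0\ge0,\qquad 0<\ep\le\rho\le2\ep .
\]
Put $Z=\{|R_0|\ge c_1\ep\}$. Then there is an inviscid sequence such that $w_n=u_n-v$ is bounded in $L^\infty$, and $w_n\rightharpoonup0$ and $w_n\otimes w_n\rightharpoonup R$ weak-$*$. Moreover,
\begin{equation}\label{L3}
\limsup_n\|w_n\|_{L^3}^3\le C\big(\ep^{3/2}|Q|+\|\vp\|_{L^1}\big)+C'|Z|,
\end{equation}
where $C'$ depends only on $\ep$ and on an upper bound for $\|R_0\|_{L^\infty}$. If $Z=\emptyset$ and $\|\vp\|_{L^\infty}\le\ep^{3/2}$, then also $\limsup_n\|w_n\|_{L^\infty}\le C\ep^{1/2}$.
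\end{prop}

The proof takes one step of convex integration and then applies the Main Lemma. We use the Mikado flows of \cite{DS}. The cancellation of $\vp$ by cubic terms is due to \cite{Ise22}, and the use of shifts to separate the tubes of neighboring cubes is due to \cite{DLK}.

\begin{proof}
Let $\la=n^5$, $\mu=n^3$ and $h=2\pi/\mu$. We abbreviate $\Osc=\Osc_{\mu,\la}$. In this proof $\avg{\cdot}$ is the average over $\T^3$, and $\hat k=k/|k|$.

\emph{Step 1: Profiles.} For $0\ne k\in\Z^3$, let $L_k\subset\T^3$ be the closed line through $0$ in the direction $k$. A \emph{profile of radius $r$} is a smooth function $\psi$ of the distance to $L_k$ that has mean zero and is supported in the $r$-neighborhood of $L_k$. We take $r$ small enough that this tube is embedded. Then $k\cdot\nabla\psi=0$ and $\psi\hat k=\curl\Omega$, where
\[
\Omega=|y'|^{-2}\Big(\int_0^{|y'|}\varrho\,\psi(\varrho)\,d\varrho\Big)\,\hat k\times y'
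\]
and $y'$ is the displacement from $L_k$. The field $\Omega$ is supported in the same tube and is odd in $y'$, so $\avg{\Omega}=\avg{\psi\Omega}=0$.

We use two kinds of profiles. A \emph{stress profile} has $\avg{\psi^2}=1$ and $\avg{\psi^3}=0$; an odd function of $|y'|^2-r^2/2$ will do. A \emph{flux profile} has $k=\pm e_i$ and $\avg{\psi^3}=1$. Rescaling a fixed flux profile, we have $\avg{|\psi|^3}\le C$ and $\avg{\psi^2}\le Cr^{2/3}$.

\emph{Step 2: Amplitudes.} Cover $Q$ by the open space-time cubes of side $2h$ centered on the grid $h\Z^4$. Take subordinate cutoffs $\chi_j,\tilde\chi_j=O_\mu(1)$ with values in $[0,1]$ and $\sum\chi_j^2=\sum\tilde\chi_j^3=1$.

Put $M=(|\vp|^2+\ep^3)^{1/2}$ and $\beta_{\pm e_i}=(2M\pm\vp^i)^{1/3}$. These functions are smooth, and $\sum\beta_k^3k=2\vp$. To each cube $j$ and each $k=\pm e_i$ attach a flux profile $\psi_k$ of radius $r_2$, with amplitude $\tilde\chi_j\beta_k$. For small $r_2$, the tensor
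\[
R'=R-\sum_{j,k}\avg{\psi_k^2}\,\tilde\chi_j^2\beta_k^2\,k\otimes k
\]
satisfies $|R'-R|\le c_1\ep$.

Let $F_0=\{e_i\pm e_{i'}:i<i'\}$. The six matrices $\hat k\otimes\hat k$, $k\in F_0$, form a basis of the symmetric matrices and sum to $2\Id$. Fix $c_1\le1/2$ so that every matrix within $4c_1$ of $\Id$ has positive coefficients in this basis. This decomposes $R'$ wherever $|R_0|\le2c_1\ep$.

For the remaining points we use Nash's lemma \cite[Section 2]{DS}: on any compact set of positive definite matrices, $R'=\sum_{k\in F_1}\gamma_k(R')^2\,\hat k\otimes\hat k$ for a finite set $F_1\subset\Z^3\setminus\{0\}$ and smooth functions $\gamma_k$. Since $R'\ge\frac\ep2\Id$, we can take $F_1$ to depend only on $\ep$ and the bound for $R_0$. We patch the two decompositions with a quadratic partition of unity in the variable $|R_0|/\ep$, and obtain
\[
R'=\sum_{k\in F_0\sqcup F_1}\Gamma_k^2\,\hat k\otimes\hat k,\qquad \Gamma_k=O_\mu(1),
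\]
where $\Gamma_k$ is supported in $Z$ for $k\in F_1$. To each cube $j$ and each $k\in F_0\sqcup F_1$ attach a stress profile with amplitude $\chi_j\Gamma_k$, omitting those whose amplitude vanishes. Its radius is $r_1$ if the cube or one of its neighbors meets $Z$, and $r_0$ otherwise. Here $r_2\le r_1\le r_0$.

Index all these tubes by $I$, and write $A_I$ for their amplitudes. By construction,
\begin{equation}\label{moments}
\sum_IA_I^2\avg{\psi_I^2}\,\hat k_I\otimes\hat k_I=R,\qquad \sum_IA_I^3\avg{\psi_I^3}\,\hat k_I=2\vp .
\end{equation}
Let $c_I$ be a value taken by $v$ in the cube of $I$. With $y_I=\la(x-c_It)-z_I$, define
\[
w=\sum_I\la^{-1}\curl\big(A_I\Omega_I(y_I)\big)=w_o+\sum_I\la^{-1}\nabla A_I\times\Omega_I(y_I),\qquad w_o=\sum_IA_I\psi_I(y_I)\hat k_I .
\]
Then $w,w_o\in\Osc(1)$ and $w-w_o=O_\la(n^{-2})$.

\emph{Step 3: Shifts.} We choose the shifts $z_I$ one at a time, so that different terms of $w$ have disjoint supports. Suppose that the cubes of $I$ and $J$ overlap, and let $t_{IJ}$ be a time in the overlap. In the variable $\la x$, the distance between the two axes at time $t$ is
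\[
\dist\big(z_I-z_J+\la(c_I-c_J)t,\ L_{k_I}+L_{k_J}\big).
\]
We require this distance to exceed $3\max(r_I,r_J)$ at $t=t_{IJ}$. It varies by $O(\la h^2)=O(n^{-1})$ during the overlap, so the tubes then remain disjoint for large $n$.

The set $L_{k_I}+L_{k_J}$ is a closed subgroup of dimension at most two. The requirement therefore excludes a set of shifts $z_I$ of measure at most $C(k_I,k_J)\max(r_I,r_J)$. Each cube meets at most $81$ cubes. The pairs that involve no direction from $F_1$ exclude less than a third of $\T^3$ if $r_0$ is a small absolute constant. In the other pairs both radii are at most $r_1$, and these exclude less than a third if $r_1$ is small in terms of $F_1$. So the shifts can be chosen. The constants are fixed in the order $r_0$, $F_1$, $r_1$, $r_2$.

\emph{Step 4: The stress.} On the cube of $I$ we have $v-c_I=O_\mu(h)$, and $\la h\lesssim\mu$. Thus $D_t$ costs a factor $\mu$ on every term with phase $y_I$. In particular $D_tw+w\cdot\nabla v\in\Osc(\mu)$, and this field has mean zero because $w$ is a curl. By \eqref{moments} and disjointness,
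\[
w_o\otimes w_o-R=\sum_IA_I^2\big(\psi_I^2-\avg{\psi_I^2}\big)\hat k_I\otimes\hat k_I,\qquad
|w_o|^2w_o-2\vp=\sum_IA_I^3\big(\psi_I^3-\avg{\psi_I^3}\big)\hat k_I .
\]
Both fields lie in $\Osc(1)$. Since $k_I\cdot\nabla\psi_I=0$, their divergences lie in $\Osc(\mu)$. Replacing $w_o$ by $w$ changes them by $O_\la(n^{-2})$. Lemma~\ref{lem:param} now gives a symmetric solution $\si=O_\la(n^{-2})$ of \eqref{newstress}.

\emph{Step 5: The work.} Since $\avg{\psi_I\Omega_I}=0$, we have $|w|^2-\tr R\in\Osc(1)+O_\mu(n^{-4})$, and so
\[
D_t(\tr R-|w|^2)\in\Osc(\mu)+O(n^{-1}).
\]
The next two terms of \eqref{id} lie in $\Osc(1)+O(n^{-2})$. The last lies in $\Osc(\mu)+\dv O_\la(n^{-2})$. By Lemma~\ref{lem:param},
\[
\si:\nabla(v+w)=g+\dv\Phi+O(n^{-1}),\qquad \Phi=O_\la(n^{-2}).
\]
The Main Lemma applies to $(v+w,\si)$ and $\Phi$, with $a=n^{-1}$, $\Xi=n^6$ and $s=1/12$. It gives stressed flows with
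\[
v_1=v+w+O(n^{-1}),\qquad \si_1=O(n^{-1/2}),\qquad \si_1:\nabla v_1=g+O(n^{-1}).
\]
As $\min g>0$, Corollary~\ref{cor:scalar} yields an inviscid sequence with $u_n-v-w\to0$ uniformly.

\emph{Step 6: The size of the correction.} Fields in $\Osc(1)$ are bounded, and they tend weakly to zero by Lemma~\ref{lem:param}. This gives the two weak limits. Averaging over periods of length $2\pi/\la\ll h$, we find
\[
\int_Q|w_o|^3=\sum_I\avg{|\psi_I|^3}\int_Q|A_I|^3+o(1).
\]
The flux tubes contribute at most $C\int_QM$. The stress tubes in cubes that neither meet $Z$ nor neighbor a cube meeting $Z$ contribute at most $C\ep^{3/2}|Q|$. The other stress tubes lie within $O(h)$ of the closed set $Z$, and contribute at most $C'|Z|+o(1)$. This proves \eqref{L3}.

If $Z=\emptyset$ and $\|\vp\|_{L^\infty}\le\ep^{3/2}$, then $F_1$ is not used, all radii can be taken to be absolute constants, and $|A_I|\le C\ep^{1/2}$. This proves the last claim.
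\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

By Proposition~\ref{prop:nec}, it remains to approximate a dissipative solution $u$ by an inviscid sequence. In each norm that we consider, the set of limits of inviscid sequences is closed, by a diagonal argument. The dissipative solutions $\varsigma\,u(\frac T2+\varsigma(t-\frac T2),x)$ converge to $u$ as $\varsigma\uparrow1$. We may therefore assume, here and below, that $u$ is defined on a neighborhood of $Q$.

We first reduce to a Reynolds stress that is bounded and small in measure. For this we use the following result of De Lellis and Sz\'ekelyhidi; see \cite{DLS10} and \cite[Theorem 2.4 and Section 4]{DLS12}.

\begin{quote}
\emph{If $(v,p,R)$ is a smooth solution of the first two equations of \eqref{ER} with $R>0$, then $v$ is a weak $L^2$ limit of weak solutions $\tilde u$ of \eqref{E} such that $|\tilde u|^2=|v|^2+\tr R$ almost everywhere.}
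\end{quote}

Mollify $u$ at scale $\ell$, and add $\ell\,\Id$ to the Reynolds stress. On a neighborhood of $Q$ we obtain a smooth balance
\begin{equation}\label{balance}
\pr_te_\ell+\dv J_\ell=-\overline{D[u]}\le0,\qquad e_\ell=\tfrac12\overline{|u|^2}+\tfrac32\ell,\qquad J_\ell=\overline{(\tfrac12|u|^2+p)u}.
\end{equation}
The quoted result gives a weak solution $(\tilde u,\tilde p)$ with $|\tilde u|^2=2e_\ell$ and
$\int|\tilde u-\bar u|^2\le\int(2e_\ell-|\bar u|^2)+\ell$.
As $\ell\to0$, we have $\tilde u\to u$ in $L^2$ and $|\tilde u|\to|u|$ in $L^3$. Hence $\tilde u\to u$ in $L^3$ and $\tilde p\to p$ in $L^{3/2}$. Given $\ep>0$, we can therefore fix $\ell$ so that
\[
\|\tilde u-u\|_{L^3}<\ep,\qquad \|J_\ell-(e_\ell+\tilde p)\tilde u\|_{L^1}<\ep .
\]

Now apply \eqref{moll} to $\tilde u$ and the balance \eqref{balance}, with a second mollification scale $\ell'\to0$. The resulting Reynolds stress $R_0$ stays bounded, because $\tilde u$ is bounded, and it tends to zero in $L^1$. The velocity tends to $\tilde u$ in $L^3$, the flux $\vp$ tends to $J_\ell-(e_\ell+\tilde p)\tilde u$ in $L^1$, and $g\ge0$. Make the substitution \eqref{strict}, and apply Proposition~\ref{prop:mikado}. The constant $C'$ does not depend on $\ell'$, while $|Z|\to0$. For small $\ell'$ we obtain an inviscid sequence with
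\[
\limsup_n\|u_n-u\|_{L^3}\le2\ep+C(\ep^{3/2}|Q|+\ep)^{1/3}.
\]
Letting $\ep\to0$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:holder} for continuous solutions}

Let $u$ be continuous, and fix $\ep>0$. The pressure is continuous in time with values in $L^2$, and it is bounded in $L^\infty_t\mathrm{BMO}_x$. Let $\varpi$ be a modulus of continuity for $u$. If we mollify in space only, at scale $\ell$, then \eqref{moll} and \eqref{flux} give
\[
|R|\lesssim\varpi(\ell)^2,\qquad |\vp|\lesssim\varpi(\ell)^3+\varpi(\ell)\|p\|_{L^\infty_t\mathrm{BMO}_x}.
\]
All the spatially mollified quantities in \eqref{moll} are continuous in $(t,x)$. So an additional mollification in time, at a sufficiently small scale, changes $R$ and $\vp$ by arbitrarily little in $L^\infty$. We can thus arrange that $|v-u|<\ep$, $|R|<c_1\ep$ and $|\vp|\le\ep^{3/2}$. After the substitution \eqref{strict}, Proposition~\ref{prop:mikado} gives an inviscid sequence with $\limsup_n\|u_n-u\|_{L^\infty}\le\ep+C\ep^{1/2}$. Now let $\ep\to0$. \qed

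\section{Preserving the H\"older Regularity}\label{sec:holder}

The waves of Section~\ref{sec:approx} have too high a frequency to preserve H\"older norms. We now use a wave whose frequency is only slightly above the mollification scale. It cancels the storage term and nothing else, and the whole flux is left to the Main Lemma.

\subsection{Choosing the parameters}
Let $u\in C^\beta$ be dissipative, and let $0<\alpha<\beta<1$. Schauder estimates give $p\in L^\infty_tC^\beta_x$. For small $\beta'>0$ they also give
\[
\|p(t)-p(t')\|_{C^{\beta'}}\lesssim\|u(t)-u(t')\|_{C^{\beta'}}\lesssim|t-t'|^{\beta-\beta'}.
\]
After decreasing $\beta$ slightly, we may assume that $u$ and $p$ are both $C^\beta$ in space and time. Mollify in space and time at scale $\mu^{-1}$, where $\mu\to\infty$. The fields $R$ and $\vp$ in \eqref{moll}--\eqref{flux} do not change when constants are subtracted from $u$ and $p$, and they are at least quadratic in $(u,p)$. Hence
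\[
v=O_\mu(1),\qquad \nabla_{t,x}v=O_\mu(\mu^{1-\beta}),\qquad R,\vp=O_\mu(\mu^{-2\beta}),
\]
and $v\to u$ in $C^\alpha$. Fix $0<\vartheta\le\beta/3$ such that $\alpha(1+4\vartheta)<\beta-\vartheta$. Set
\[
a=\mu^{-\beta},\qquad \ep=a^2\mu^{2\vartheta},\qquad \la=\lceil\mu^{1+2\vartheta}\rceil .
\]
These choices give
\begin{equation}\label{params}
\la a\lesssim\mu,\qquad \ep\le a,\qquad \ep^{3/2}\le a^2,\qquad \ep\mu/\la\le a^2 .
\end{equation}
Make the substitution \eqref{strict}. Then $R=O_\mu(\ep)$, $\tr R\ge3\ep$ and $g\gtrsim\ep$. We abbreviate $\Osc=\Osc_{\mu,\la}$.

\subsection{Storing the unresolved energy}
Following \cite{DLS13}, we use a partition of unity in the velocity variable. Take $\chi\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\chi(\cdot-j)^2=1$, and let $v_3$ be the third component of $v$. The functions $\chi_j=\chi(v_3/a-j)$ are $O_\mu(1)$, and only consecutive ones overlap. Let $n_j=1$ for odd $j$ and $n_j=2$ for even $j$. For an amplitude $A=O_\mu(\ep^{1/2})$, define
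\[
\xi_j=n_j\la(x_3-jat),\qquad \psi=\sqrt2\sum_j\frac{A\chi_j}{n_j\la}\sin\xi_j,\qquad w=(\pr_3\psi,\ 0,\ -\pr_1\psi).
\]
Then $\dv w=0$ and $w\in\Osc(\ep^{1/2})$. Squaring gives
\[
|w|^2=A^2+\mathcal Q(A)+F,\qquad \mathcal Q(A)=\sum_j\frac{(\pr_1(A\chi_j))^2+(\pr_3(A\chi_j))^2}{n_j^2\la^2},
\]
where $F\in\Osc(\ep)$ collects the terms with phases $2\xi_j$ and $\xi_j\pm\xi_{j+1}$. Each of these phases, and each $\xi_j$, has the form $k\la(x_3-ct)$ with $1\le|k|\le4$ and $|c-ja|\le2a$. On the support of the corresponding amplitude, its advective derivative is $k\la(v_3-c)=O_\mu(\la a)$. By \eqref{params},
\begin{equation}\label{Dt}
D_tw+w\cdot\nabla v\in\Osc(\ep^{1/2}\mu),\qquad D_tF\in\Osc(\ep\mu).
\end{equation}

We choose $A$ by a finite iteration of the kind introduced by K\"all\'en \cite{Kal}. Let
\[
A_0=(\tr R)^{1/2},\qquad A_{i+1}=(\tr R-\mathcal Q(A_i))^{1/2}.
\]
The quadratic form $\mathcal Q$ gains a factor $(\mu/\la)^2\le\mu^{-4\vartheta}$. So for each fixed $i$ and large $\mu$, we have $A_i\ge\ep^{1/2}$ and $A_i=O_\mu(\ep^{1/2})$. The identity
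\[
A_{i+1}-A_i=-\frac{\mathcal Q(A_i)-\mathcal Q(A_{i-1})}{A_{i+1}+A_i}
\]
shows by induction that $A_{i+1}-A_i=O_\mu(\ep^{1/2}\mu^{-4\vartheta(i+1)})$. Taking $A=A_i$ for a large fixed $i$, we obtain
\begin{equation}\label{store}
\tr R-A^2-\mathcal Q(A)=A_{i+1}^2-A_i^2=O_\mu(\mu^{-4}).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:holder} for H\"older solutions}
The first field in \eqref{Dt} has mean zero. By Lemma~\ref{lem:param} it equals $\dv G$, with $G$ symmetric and
\[
G\in\Osc(\ep^{1/2}\mu/\la)+O_\la(\mu^{-4}).
\]
Thus $\si=G+w\otimes w-R$ solves \eqref{newstress}, and $\si=O_\la(a)$.

We examine the terms of \eqref{id}. By \eqref{Dt} and \eqref{store}, the storage term lies in $\Osc(\ep\mu)+O(\mu^{-3})$. The terms $G:\nabla v$ and $w\cdot\dv R$ lie in the same class. By \eqref{params}, the flux $\vp+\si w-\frac12|w|^2w$ is $O_\la(a^2)$. Lemma~\ref{lem:param} and \eqref{params} therefore give
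\[
\si:\nabla(v+w)=g+\dv\Phi+O(\mu^{-3}),\qquad \Phi=O_\la(a^2).
\]

Let $\Xi=\mu^{1+3\vartheta}\le\mu^2$. Then $\la\lesssim\Xi$ and $\nabla(v+w)=O_\la(\ep^{1/2}\la)=O_\Xi(a\Xi)$. The Main Lemma, with $s=\vartheta/4$, gives stressed flows such that
\[
v_1-v=O_{\mu^{1+4\vartheta}}(\ep^{1/2}),\qquad \si_1=O(a\mu^{\vartheta/2}),\qquad \si_1:\nabla v_1=g+O(\mu^{-3}).
\]
Since $g\gtrsim\ep\ge\mu^{-2}$, the work is bounded below by a multiple of $\ep$ for large $\mu$. Consequently
\[
\sup_Q\frac{|\si_1|^2}{\si_1:\nabla v_1}\lesssim\mu^{-\vartheta}\to0,\qquad
\|v_1-v\|_{C^\alpha(Q)}\lesssim\mu^{-\beta+\vartheta+\alpha(1+4\vartheta)}\to0 .
\]
Corollary~\ref{cor:scalar}, with $\gamma=\alpha$, yields an inviscid sequence that converges to $u$ in $C^\alpha(Q)$. \qed

\appendix
\section{$h$-Principle for Inviscid Limits}\label{app}

Below $L^3$, the local energy inequality no longer constrains the limit.

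\begin{thm}\label{thm:h}
\begin{enumerate}
\item A field $u\in L^2(Q)$ is a strong $L^2$ limit of viscous flows with $\|\nu_n\|_{L^\infty}\to0$ if and only if it is a weak solution of \eqref{E} whose energy agrees almost everywhere with a nonincreasing function.
\item Every smooth, divergence free field $v$ on $Q$ whose momentum $\int_{\T^3}v\,dx$ is constant in time is a weak-$*$ limit in $L^\infty(Q)$ of such viscous flows.
\end{enumerate}
\end{thm}
\begin{proof}
Let $(v,p,R)$ be a smooth solution of the first two equations of \eqref{ER}. Suppose that $R>0$ and that $\mathcal E(t)=\frac12\int_{\T^3}(|v|^2+\tr R)\,dx$ satisfies $\mathcal E'<0$. Since
\[
\int_{\T^3}\big(\tfrac12D_t\tr R+R:\nabla v\big)\,dx=\mathcal E'(t),
\]
the last equation of \eqref{ER} can be solved for $\vp$, with $g=-\mathcal E'/|\T^3|>0$. Proposition~\ref{prop:mikado}, with $\rho=\ep$ a small constant, gives an inviscid sequence such that $u_n\rightharpoonup v$ weak-$*$ and $\|u_n-v\|^2_{L^2(Q)}\to\int_Q\tr R$.

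For the first statement, necessity is part of Proposition~\ref{prop:nec}. For sufficiency, dilate time as in Section~\ref{sec:proofmain}, mollify $u$, and add $\ep(2-t/T)\Id$ to the Reynolds stress. Then $R>0$ and $\mathcal E'<0$. Both $\|v-u\|_{L^2}$ and $\int_Q\tr R$ tend to zero with $\ep$ and the mollification scale, and a diagonal argument concludes the proof.

For the second statement, take $p=0$ and
\[
R=M(2-t/T)\Id-\mathcal R\big[\pr_tv+\dv(v\otimes v)\big].
\]
If the constant $M$ is large, then $R>0$ and $\mathcal E'<0$.
\end{proof}

\end{document}
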